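# The constraint algebra of E$_{6(6)}$ exceptional field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the complete canonical constraint algebra of bosonic E$_{6(6)}$ exceptional field theory, including all contributions of the topological term. In terms of the one-forms, their covariant field strength and their covariant momenta, the Dirac bracket is local and polynomial. The tensor gauge, generalised diffeomorphism, external diffeomorphism and Hamilton constraints are all first class, and we give their brackets in closed form for every solution of the section condition. Closure fixes the modulus of the topological coefficient and settles an open sign discrepancy between the canonical and Lagrangian formulations. The reducible constraints leave 128 degrees of freedom.

## 1 Introduction

Exceptional symmetries were first seen in toroidal reductions of eleven-dimensional supergravity [1]. Exceptional field theory (ExFT) makes them manifest without any truncation [2, 3]. Its E$_{6(6)}$ version lives on five external and 27 internal coordinates, subject to a section condition. The two maximal solutions of this condition give eleven-dimensional and type IIB supergravity [3, 4].

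The canonical structure of these theories is less well understood than their Lagrangians. Berman and Perry introduced a generalised metric into the Hamiltonian of eleven-dimensional supergravity [5], and Naseer obtained the constraint algebra of double field theory [6]. Building on his analysis of five-dimensional supergravity [7], Kreutzer constructed the canonical Hamiltonian of E$_{6(6)}$ ExFT [8], which is the starting point of this work. He computed most of the canonical transformations and the brackets involving the Lorentz constraints. He also obtained the bracket of two generalised diffeomorphism constraints, with the topological term switched off and up to undetermined terms.

The rest of the algebra was left conjectural or open in [8]. Also left open were the Dirac bracket of the two-forms, the meaning of a family of additional two-form constraints, the full transformations of the one-form momenta, the count of degrees of freedom, and a sign that disagreed with the Lagrangian gauge transformations. We are not aware of later work that resolves these questions.

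In this work we answer all of them. The key is to use the covariant field strength $F$ as a phase space variable. With $P$ the covariant one-form momenta of [8], and $\gamma=6\kappa=\sqrt{10}$ the topological coefficient, the Dirac bracket contains

$$
\{P^m_M,P^n_N\}=-\frac{\gamma}{2}\,\epsilon^{mnkl}d_{MNK}F^K_{kl}\,\delta ,\qquad
\{F^M_{mn},F^N_{kl}\}=-\frac{10}{\gamma}\,\epsilon_{mnkl}\,d^{MNK}\partial_K\delta . \tag{1.1}
$$

There remain the tensor gauge constraints $S$, the generalised diffeomorphism constraints $G$, the external diffeomorphism constraints $D$ and the Hamilton constraint $H$. Our central result is that they are first class, with the algebra

$$
\begin{aligned}
\{S[\Xi],C\}&=0\qquad\text{for } C=S,G,D,H,\\
\{G[\Lambda_1],G[\Lambda_2]\}&=G[\mathbb L_{\Lambda_1}\Lambda_2]+S[\Lambda_1\bullet\mathcal D\Lambda_2],\\
\{G[\Lambda],D[\xi]\}&=D[\mathbb L_\Lambda\xi]+S[\Lambda\bullet(\iota_\xi F+\sigma_\xi)],\\
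\{G[\Lambda],H[N]\}&=H[\mathbb L_\Lambda N]+S[N\Lambda\bullet v],\\
\{D[\xi_1],D[\xi_2]\}&=D\big[[\xi_1,\xi_2]\big]+G[\iota_2\iota_1F+\iota_2\sigma_1-\iota_1\sigma_2]+\gamma^{-1}S[\iota_2\iota_1P],\\
\{D[\xi],H[N]\}&=H[\xi^m\mathcal D_mN]-G[N\iota_\xi v]+\gamma^{-1}S[N\iota_\xi\tilde F],\\
\{H[N_1],H[N_2]\}&=D\big[g^{mn}(N_1\mathcal D_nN_2-N_2\mathcal D_nN_1)\big]+G\big[M^{KL}(N_1\partial_LN_2-N_2\partial_LN_1)\big].
\end{aligned}\tag{1.2}
$$

Here $\bullet$ is the product defined by the $d$-symbol, $(\sigma_\xi)^M_m=g_{mn}M^{MN}\partial_N\xi^n$, $v^M_m=e^{-1}g_{mn}M^{MN}P^n_N$ and $\tilde F_M=M_{MN}{*F^N}$. The relations hold off the constraint surface, for parameters with arbitrary dependence on the external and internal coordinates.

Several ideas are borrowed. We read the bracket off a first order action, following Faddeev and Jackiw [9]. A local bracket between field strengths is familiar from chiral fields [10, 11]. That the algebra of hypersurface deformations restricts a Hamiltonian is the theme of [12]. The algebraic notation follows [13]. The value of $\kappa$ and the commutators of the Lagrangian gauge transformations are known [3, 4]. We do not use the external diffeomorphism invariance of the action, and section 6.3 is a canonical counterpart of its proof in [3].

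The paper is organised as follows. Section 2 collects the Lagrangian facts that we need. We derive the constraints in section 3, the Dirac bracket in section 4 and the canonical transformations in section 5. Section 6 contains the proof of (1.2), section 7 its consequences and section 8 our conclusions.

## 2 Lagrangian formulation of E$_{6(6)}$ exceptional field theory

### 2.1 Generalised geometry

The invariant symbols are normalised by $d^{MKL}d_{NKL}=\delta^M_N$. Fix any linear space $\mathfrak s$ of covectors with $d^{MNK}q_Nq'_K=0$ for all $q,q'\in\mathfrak s$. We impose the section condition by requiring $\partial_Mf\in\mathfrak s$ for all fields and parameters $f$. Internal integrals run over the $\dim\mathfrak s$ coordinates on which these depend. Parameters and variations have compact support, so there are no boundary terms.

The generalised Lie derivative of a vector of weight $\nu$ is

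$$
\begin{aligned}
\mathbb L_\Lambda V^M&=\Lambda^K\partial_KV^M-6\,\mathbb P^M{}_N{}^K{}_L\,\partial_K\Lambda^LV^N+\nu\,\partial_K\Lambda^KV^M,\\
\mathbb P^M{}_N{}^K{}_L&=\tfrac1{18}\delta^M_N\delta^K_L+\tfrac16\delta^M_L\delta^K_N-\tfrac53d^{MKR}d_{RNL},
\end{aligned}\tag{2.1}
$$

where $\mathbb P$ projects onto $\mathfrak e_{6(6)}$. For vectors $U,V$ of weight $\frac13$ and covectors $\Xi$ of weight $\frac23$ we write

$$
U\circ V=\mathbb L_UV,\qquad (U\bullet V)_M=d_{MNK}U^NV^K,\qquad(\hat\partial\Xi)^M=10\,d^{MNK}\partial_K\Xi_N .
$$

It is shown in section 2 of [3] that $\mathbb L$ preserves the $d$-symbols and that

$$
[\mathbb L_U,\mathbb L_V]=\mathbb L_{U\circ V},\qquad U\circ V+V\circ U=\hat\partial(U\bullet V),\qquad \mathbb L_{\hat\partial\Xi}=0,\qquad \mathbb L_U\hat\partial=\hat\partial\,\mathbb L_U. \tag{2.2}
$$

The generalised metric $M$ has weight zero, parametrises E$_{6(6)}$/USp(8) and obeys

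$$
d^{MNK}M_{MP}M_{NQ}M_{KR}=d_{PQR}. \tag{2.3}
$$

Its variations have the form $\delta M=MX$ with $X\in\mathfrak p_M:=\{X\in\mathfrak e_{6(6)}:MX\text{ symmetric}\}$.

We record two consequences of (2.1). First, $\mathbb L_{fU}=f\,\mathbb L_U+\rho(\partial f,U)$, where $\rho$ acts algebraically. On the external metric $g$, which has weight $\frac23$, and on $M$ it acts as

$$
\rho(q,U)\,g=\tfrac23\,q_KU^Kg,\qquad \operatorname{tr}\!\big(XM^{-1}\rho(q,U)M\big)=12\,X^K{}_L\,q_KU^L\quad(X\in\mathfrak p_M). \tag{2.4}
$$

Second, let $a,b$ be singlets of weights $\nu_a,\nu_b$. By the section condition, $\partial_Ma$ is a generalised covector if $\nu_a=0$. In general the combination

$$
\nu_a\,a\,\partial_Mb-\nu_b\,b\,\partial_Ma \tag{2.5}
$$

is a generalised covector, because the second derivatives of $\Lambda$ cancel in its variation.

### 2.2 The action

Let $\mathcal D_\mu=\partial_\mu-\mathbb L_{A_\mu}$. Since (2.5) is covariant, $\mathcal D_\mu$ acts on it by the Leibniz rule in $a$ and $b$. Products of forms include the wedge product, so the second identity in (2.2) becomes $U\circ V+(-1)^{|U||V|}V\circ U=\hat\partial(U\bullet V)$. The covariant field strength $F=dA-\frac12A\circ A+\hat\partial B$ satisfies [3]

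$$
\mathcal D^2=-\mathbb L_F,\qquad \mathcal DF=\hat\partial\mathsf H,\qquad \delta F=\mathcal D\delta A+\hat\partial\Delta B,\qquad \Delta B:=\delta B+\tfrac12A\bullet\delta A, \tag{2.6}
$$

where $\mathsf H$ is the three-form field strength.

Let $\hat g_{\mu\nu}$ be the five-dimensional metric, with vielbein $E_\mu{}^\alpha$ of determinant $E$. Put $J_\mu=M^{-1}\mathcal D_\mu M$ and $j_M=M^{-1}\partial_MM$. The Lagrangian is [3]

$$
\begin{aligned}
\mathcal L&=E\big(\hat R-\tfrac1{24}\operatorname{tr}J_\mu J^\mu-\tfrac14M_{MN}F^M_{\mu\nu}F^{\mu\nu N}-V\big)+\mathcal L_{\rm top},\\
\hat R&=R+F^M_{\alpha\beta}E^{\alpha\rho}\partial_ME_\rho{}^\beta,\\
V&=V_0-\partial_M\ln E\;\partial_NM^{MN}-M^{MN}\partial_M\ln E\;\partial_N\ln E-\tfrac14M^{MN}\partial_M\hat g^{\mu\nu}\partial_N\hat g_{\mu\nu},\\
V_0&=\tfrac1{24}M^{MN}\operatorname{tr}j_Mj_N+\tfrac12M^{MN}\partial_MM^{KL}\partial_LM_{NK}.
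\end{aligned}\tag{2.7}
$$

Here $R$ is built from the spin connection with $\partial_\mu$ replaced by $\mathcal D_\mu$. Let $\Gamma$ be the Christoffel symbols formed with $\mathcal D_\mu$. Applying a commutator of covariant derivatives to the vielbein postulate gives the metric form of $\hat R$ (cf. footnote 3 of [3]), which holds in any dimension:

$$
\hat R=\hat g^{\nu\sigma}R_{\mu\nu}{}^\mu{}_\sigma,\qquad R_{\mu\nu}=\mathcal D_\mu\Gamma_\nu-\mathcal D_\nu\Gamma_\mu+[\Gamma_\mu,\Gamma_\nu]. \tag{2.8}
$$

In the second equation $\Gamma_\mu$ and $R_{\mu\nu}$ are matrices.

Of the topological term we need only its variation, equation (2.24) of [4]. With $\epsilon^{t1234}=1$ it reads

$$
\delta I_{\rm top}=\gamma\int\Big(\tfrac12d_{MNK}F^M\wedge F^N\wedge\delta A^K+\mathcal DF^M\wedge\Delta B_M\Big). \tag{2.9}
$$

We also use that each term of the action is invariant under generalised diffeomorphisms [3]. The constant $\gamma\neq0$ is kept arbitrary until section 6.2.

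## 3 Canonical formulation

### 3.1 Notation and conventions

From now on forms live on the four-dimensional spatial slice, with indices $k,l,m,n,\dots$ and $\epsilon^{1234}=\epsilon_{1234}=1$. The symbol $\int$ includes the internal integration. We set $\langle\alpha,\beta\rangle=\int\alpha\wedge\beta$, with the E$_{6(6)}$ indices contracted, and $(U,V,W)=\langle U,V\bullet W\rangle$. The operator $\mathcal D$ can be integrated by parts whenever the total weight is one. Furthermore

$$
\langle\hat\partial\Xi,\Xi'\rangle=-\langle\Xi,\hat\partial\Xi'\rangle,\qquad
\iota_\xi\alpha\wedge\beta=-(-1)^{|\alpha|}\alpha\wedge\iota_\xi\beta\quad\text{if }|\alpha|+|\beta|=5. \tag{3.1}
$$

The external Lie derivative $\mathcal L_\xi$, the bracket $[\xi_1,\xi_2]$ and the Levi-Civita derivative $\nabla$ are all formed with $\mathcal D_m$. Cartan's formulas $\mathcal L_\xi=\iota_\xi\mathcal D+\mathcal D\iota_\xi$ and $[\mathcal L_{\xi_1},\iota_{\xi_2}]=\iota_{[\xi_1,\xi_2]}$ remain valid, since they use only the Leibniz rule. For a vector field $\xi$, which has weight zero, we define

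$$
s^m_M=\partial_M\xi^m,\qquad z^{mM}=M^{MN}s^m_N,\qquad(\sigma_\xi)^M_m=g_{mn}z^{nM},\qquad u_\xi=\iota_\xi F+\sigma_\xi. \tag{3.2}
$$

We abbreviate $\lambda_M{}^k{}_n=g^{kl}\partial_Mg_{ln}$ and $e=\sqrt{\det g}$. The Hodge star is defined by $\alpha\wedge*\beta=e\,\alpha\cdot\beta\,d^4x$.

### 3.2 ADM decomposition of the Lagrangian

Write $\hat g=-N^2dt^2+g_{mn}(dx^m+N^mdt)(dx^n+N^ndt)$. The lapse has weight $\frac13$. We replace $B_{tm}$ by

$$
\Xi_m=B_{tm}-\tfrac12A_t\bullet A_m,\qquad\text{so that}\qquad F_{tm}=\dot A_m-\mathcal D_mA_t+\hat\partial\Xi_m .
$$

The covariant velocities are

$$
K_{mn}=\frac{\mathcal D_tg_{mn}-\mathcal L_{\vec N}g_{mn}}{2N},\qquad w=\frac{J_t-N^mJ_m}{N},\qquad v_m=\frac{F_{tm}-(u_{\vec N})_m}{N}. \tag{3.3}
$$

The term $ER$ has the usual ADM decomposition [8], because passing to the form quadratic in the coefficients of anholonomy requires no commutator of derivatives.

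In the improvement term of (2.7), the components with $\alpha=0$ involve

$$
E^{0\rho}\partial_ME_\rho{}^b=\eta^{00}E_0{}^\rho\,\partial_ME_\rho{}^b=-N^{-1}e_n{}^b\,\partial_MN^n .
$$

Besides its spatial part, the improvement term therefore contributes

$$
-\frac eN\big(F^M_{tn}-N^mF^M_{mn}\big)\partial_MN^n. \tag{3.4}
$$

The minus sign comes from $\eta^{00}$. Section 4.2 of [8] has the opposite sign, and this is the origin of the discrepancy reported there.

The potential contributes $\frac{e}{2N}g_{mn}M^{MN}\partial_MN^m\partial_NN^n$. Together with (3.4), this completes the electric Yang–Mills term to a square. Up to total derivatives we obtain

$$
\mathcal L-\mathcal L_{\rm top}=Ne\Big(K_{mn}K^{mn}-K^2+\tfrac1{24}\operatorname{tr}w^2+\tfrac12M_{MN}v^M_mv^{mN}\Big)-N\mathcal H^{\rm pot},
$$

where

$$
\begin{aligned}
\mathcal H^{\rm pot}&=-e\hat R+\tfrac e{24}\operatorname{tr}J_mJ^m+\tfrac e4M_{MN}F^M_{mn}F^{mnN}+\mathcal V,\qquad \mathcal V=\mathcal U-\partial_M\mathcal U^M,\\
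\mathcal U&=eV_0-\partial_Me\,\partial_NM^{MN}-\tfrac1eM^{MN}\partial_Me\,\partial_Ne-\tfrac e4M^{MN}\partial_Mg^{mn}\partial_Ng_{mn},\\
\mathcal U^M&=-e\,\partial_NM^{MN}-2M^{MN}\partial_Ne .
\end{aligned}\tag{3.5}
$$

Here and below $\hat R$ is the spatial curvature scalar. The potential $\mathcal V$ agrees with that of [8]. Since $\int N\mathcal V$ is invariant under generalised diffeomorphisms for every $N$, $\mathcal V$ is a density of weight $\frac23$.

The topological term is a five-form built without the metric, so each of its monomials carries exactly one lower index $t$. It therefore consists of a term $\theta$ linear in $(\dot A,\dot B)$, together with terms linear in $(A_t,\Xi)$ that contain no time derivative. The latter can be read off (2.9), because $\Delta B_{tm}=\delta\Xi_m$ when the spatial fields are held fixed:

$$
I_{\rm top}=\int dt\,\Big(\theta+\tfrac\gamma2(A_t,F,F)+\gamma\langle\Xi,\mathcal DF\rangle\Big). \tag{3.6}
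$$

To find the variation of $\theta$, set $A_t=\Xi=0$. The $dt$-components of the five-dimensional forms $F$ and $\mathcal DF$ are then $\dot A$ and $\dot F-\mathcal D\dot A=\hat\partial\Delta_tB$, where $\Delta_tB=\dot B+\frac12A\bullet\dot A$. Hence (2.9) gives

$$
\delta\int dt\,\theta=-\gamma\int dt\,\Big((\delta A,\dot A,F)+\langle\hat\partial\Delta B,\Delta_tB\rangle\Big). \tag{3.7}
$$

We never need $\theta$ itself.

### 3.3 Canonical Hamiltonian

Introduce the momenta

$$
\pi^{mn}=e(K^{mn}-g^{mn}K),\qquad p=\tfrac e{12}w\in\mathfrak p_M,\qquad P_M=M_{MN}{*v^N}. \tag{3.8}
$$

Their weights are $\frac13$, $1$ and $\frac23$. The three-form $P$ has components defined by $\langle a,P\rangle=\int a^M_mP^m_M$. The pair $(M,p)$ lies in the cotangent bundle of the coset, so neither coset nor Lorentz constraints occur. From now on $K$, $w$ and $v$ denote the functions of the momenta determined by (3.8).

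The action is equivalent to

$$
\begin{aligned}
I&=\int dt\,\big(\Theta-H[N]-D[\vec N]-G[A_t]-S[\Xi]\big),\\
\Theta&=\int\big(\pi^{mn}\dot g_{mn}+\operatorname{tr}pM^{-1}\dot M\big)+\langle\dot A,P\rangle+\theta ,
\end{aligned}\tag{3.9}
$$

as one sees by eliminating the momenta through their algebraic field equations. The constraints are

$$
\begin{aligned}
S[\Xi]&=\langle\Xi,\mathcal S\rangle,\qquad \mathcal S=\hat\partial P-\gamma\,\mathcal DF,\\
G[\Lambda]&=\int\big(\pi^{mn}\mathbb L_\Lambda g_{mn}+\operatorname{tr}pM^{-1}\mathbb L_\Lambda M\big)+\langle\mathcal D\Lambda,P\rangle-\tfrac\gamma2(\Lambda,F,F),\\
D[\xi]&=\int\big(\pi^{mn}\mathcal L_\xi g_{mn}+\xi^m\operatorname{tr}pJ_m\big)+\langle u_\xi,P\rangle,\\
H[N]&=\int N\mathcal H,\qquad\mathcal H=\tfrac1e\Big(\pi^{mn}\pi_{mn}-\tfrac13\pi^2+6\operatorname{tr}p^2+\tfrac12g_{mn}M^{MN}P^m_MP^n_N\Big)+\mathcal H^{\rm pot}.
\end{aligned}\tag{3.10}
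$$

Write $G[\Lambda]=\langle\Lambda,\mathcal G\rangle$. Then $\mathcal G=\mathcal G^{\rm mat}-\mathcal DP-\frac\gamma2F\bullet F$, and (2.4) gives

$$
\mathcal G^{\rm mat}_L=\pi^{mn}\partial_Lg_{mn}-\tfrac23\partial_L\pi+\operatorname{tr}pj_L-12\,\partial_Kp^K{}_L. \tag{3.11}
$$

Reference [8] uses $B_{tm}$ as the multiplier, so its generalised diffeomorphism constraint corresponds to $G[\Lambda]-\frac12S[\Lambda\bullet A]$. With $\Xi$ as the multiplier, its lengthy topological contribution is replaced by the single term $(\Lambda,F,F)$.

The constraints are reducible. By (2.6), $S[\Xi]$ depends only on $\hat\partial\Xi$. Moreover, the identity $\mathcal D^2F=-F\circ F=-\frac12\hat\partial(F\bullet F)$ implies

$$
G[\hat\partial\chi]+S[\mathcal D\chi]=0. \tag{3.12}
$$

## 4 Topological two-forms and the Dirac bracket

### 4.1 The bracket

Let $X$ be a variation of the fields, with components $X_A=\delta A$, $X_B=\Delta B$ and $X_P=\delta P$. By (3.7), the presymplectic form of (3.9) is

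$$
\Omega(X,Y)=\Omega_{g,M}(X,Y)+\langle Y_A,X_P\rangle-\langle X_A,Y_P\rangle-\gamma(X_A,Y_A,F)-\gamma\langle\hat\partial X_B,Y_B\rangle, \tag{4.1}
$$

where $\Omega_{g,M}$ is the canonical form for $(g,\pi)$ and $(M,p)$. It is closed, being the exterior derivative of the one-form that defines $\Theta$.

The kernel of $\Omega$ consists exactly of the shifts of $B$ by two-forms annihilated by $\hat\partial$. We take the quotient by these shifts as phase space. Its points are labelled by $(g,\pi,M,p,A,F,P)$, with $F-dA+\frac12A\circ A\in\operatorname{im}\hat\partial$.

For a local functional $h$ of these variables write

$$
\delta h=\langle\delta A,h_A\rangle+\langle\delta F,h_F\rangle+\langle h_P,\delta P\rangle+\dots,
$$

where the dots denote the variations of $g,\pi,M,p$. Its Hamiltonian vector field $Y$ solves $\Omega(X,Y)=X(h)$ for all $X$. Insert $\delta F=\mathcal DX_A+\hat\partial X_B$ and compare the coefficients of $X_P$, $X_B$ and $X_A$. This gives

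$$
\begin{aligned}
\{A,h\}&=h_P, &\qquad Y_B&=-\gamma^{-1}h_F,\\
\{F,h\}&=\mathcal Dh_P-\gamma^{-1}\hat\partial h_F, &\qquad \{P,h\}&=-h_A-\mathcal Dh_F-\gamma\,h_P\bullet F .
\end{aligned}\tag{4.2}
$$

No operator has to be inverted, because $\hat\partial X_B$ appears on both sides of the equation. The bracket is

$$
\begin{aligned}
\{f,h\}={}&\{f,h\}_{g,M}+\langle h_P,f_A\rangle+\langle\mathcal Dh_P,f_F\rangle-\langle f_P,h_A\rangle-\langle\mathcal Df_P,h_F\rangle\\
&-\gamma(f_P,h_P,F)-\gamma^{-1}\langle\hat\partial h_F,f_F\rangle .
\end{aligned}\tag{4.3}
$$

The second line is (1.1). The Jacobi identity holds because $\Omega$ is closed.

### 4.2 Comparison with the Dirac algorithm

In Dirac's approach the two-form momenta $\Pi$ obey the primary constraints called $\mathcal H_{\rm P2}$ in [8]. In our notation they are $\varphi[\beta]=\langle\Pi,\beta\rangle+\frac\gamma2\langle\hat\partial B,\beta\rangle$. They were taken to commute in sections 3.2 and 4.8.1 of [8]. However, $\hat\partial$ is antisymmetric on two-forms, so the two contributions to their bracket add:

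$$
\{\varphi[\beta],\varphi[\beta']\}=\tfrac\gamma2\langle\hat\partial\beta',\beta\rangle-\tfrac\gamma2\langle\hat\partial\beta,\beta'\rangle=-\gamma\langle\hat\partial\beta,\beta'\rangle. \tag{4.4}
$$

If $h$ depends on $B$ only through $\hat\partial B$, then $\{\varphi[\beta],h\}=-\langle\hat\partial\beta,b\rangle$ for some local two-form $b$. The consistency condition $\{\varphi[\beta],h+\varphi[\beta']\}=0$ is then solved by the multiplier $\beta'=-b/\gamma$.

The additional secondary constraints of [8], called $\mathcal H_{\rm S2}$ in the two-form model, therefore do not arise. The flow of $h+\varphi[\beta']$ is the Hamiltonian flow on the surface $\varphi=0$, so (4.3) is the Dirac bracket.

## 5 Canonical gauge transformations

Each transformation follows by inserting the functional derivatives of a constraint into (4.2). The derivatives with respect to $A$ come only from $\mathcal D$. For $S$ and $G$ we evaluate them with the symmetrisation identity in (2.2).

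### 5.1 Tensor gauge transformations

Here $S_P=-\hat\partial\Xi$, $S_F=-\gamma\mathcal D\Xi$ and $S_A=\gamma(F\bullet\hat\partial\Xi-\mathbb L_F\Xi)$. Using $\mathcal D\hat\partial=\hat\partial\mathcal D$ and $\mathcal D^2=-\mathbb L_F$, we find

$$
\delta_\Xi A=-\hat\partial\Xi,\qquad\Delta_\Xi B=\mathcal D\Xi,\qquad\delta_\Xi F=0,\qquad\delta_\Xi P=0. \tag{5.1}
$$

The variables $g,\pi,M,p$ are invariant because $\mathcal S$ does not depend on them.

### 5.2 Generalised diffeomorphisms

Here $G_P=\mathcal D\Lambda$, $G_F=-\gamma\Lambda\bullet F$ and $G_A=\Lambda\bullet\hat\partial P-\mathbb L_\Lambda P$. Therefore

$$
\delta_\Lambda A=\mathcal D\Lambda,\qquad\Delta_\Lambda B=\Lambda\bullet F,\qquad\delta_\Lambda F=\mathbb L_\Lambda F,\qquad\delta_\Lambda P=\mathbb L_\Lambda P-\Lambda\bullet\mathcal S. \tag{5.2}
$$

The variables $g,\pi,M,p$ transform with $\mathbb L_\Lambda$. After the change of multiplier described in section 3.3, the last equation confirms the transformation conjectured in section 5.2 of [8], with no further terms.

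### 5.3 External diffeomorphisms

Here $D_P=u_\xi$ and $D_F=-\iota_\xi P$. Varying $A$ by $a$ inside the covariant derivatives of (3.10) gives

$$
-\int\Big(\xi^k\pi^{mn}\mathbb L_{a_k}g_{mn}+2\pi^n{}_k\,a^M_ns^k_M+\xi^k\operatorname{tr}pM^{-1}\mathbb L_{a_k}M\Big).
$$

Moving $\xi^k$ inside $\mathbb L$ with (2.4), we get $-D_A=\iota_\xi\mathcal G^{\rm mat}+\tau$, where

$$
\tau^m_M=2\pi^m{}_ns^n_M-\tfrac23\pi s^m_M-12\,p^K{}_Ms^m_K=e\big(2K^m{}_ns^n_M-w^K{}_Ms^m_K\big). \tag{5.3}
$$

With Cartan's formula, (4.2) becomes

$$
\begin{aligned}
\delta_\xi A&=\iota_\xi F+\sigma_\xi,\qquad\qquad\Delta_\xi B=\gamma^{-1}\iota_\xi P,\\
\delta_\xi F^M&=\mathcal L_\xi F^M+\mathcal D\sigma^M_\xi+\gamma^{-1}\big(\iota_\xi\mathcal S^M+10\,d^{MNK}\iota_{s_K}P_N\big),\\
\delta_\xi P&=\mathcal L_\xi P+\iota_\xi\mathcal G+\tau-\gamma\,\sigma_\xi\bullet F .
\end{aligned}\tag{5.4}
$$

The fields $g$ and $M$ transform with $\mathcal L_\xi$. Their momenta transform with $\mathcal L_\xi$ plus the flow of $\langle\sigma_\xi,P\rangle$, regarded as a function of $g$ and $M$.

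The sign of $\sigma_\xi$ now agrees with the Lagrangian transformation of [3]. In addition, the two-forms do transform under external diffeomorphisms once the Dirac bracket is used.

### 5.4 Time evolution

The Hamilton constraint generates

$$
\begin{aligned}
\delta g&=2NK,\qquad M^{-1}\delta M=Nw,\qquad\delta A=Nv,\qquad\Delta B=-\gamma^{-1}N\tilde F,\\
\delta F&=\mathcal D(Nv)-\gamma^{-1}\hat\partial(N\tilde F),\qquad\delta P=-H_A-\mathcal D(N\tilde F)-\gamma Nv\bullet F .
\end{aligned}\tag{5.5}
$$

The evolution equation of $B$ and the constraint $\mathcal S=\hat\partial(P-\gamma\mathsf H)=0$ are the components of the duality relation between the one-forms and two-forms. We now derive two variational formulas on which section 6 rests.

**Variation of the one-forms.** Let $\delta A=a$ at fixed $F$, and put $b^{mM}=e\,g^{mn}a^M_n$. Then $\delta(\mathcal D_kg_{mn})=-\mathbb L_{a_k}g_{mn}$, and (2.8) gives

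$$
\delta\hat R=\nabla_kX^k-a^M_kg^{lm}\partial_M\Gamma^k_{lm}+a^{nM}\partial_M\Gamma^k_{kn},\qquad X^k=g^{lm}\delta\Gamma^k_{lm}-g^{kn}\delta\Gamma^l_{ln}.
$$

Explicitly,

$$
X^k=-g^{kl}g^{mn}\big(\mathbb L_{a_m}g_{nl}-\mathbb L_{a_l}g_{mn}\big)=e^{-1}\big(\lambda_M{}^k{}_nb^{nM}+2\,\partial_Mb^{kM}\big).
$$

Adding the variation of $\operatorname{tr}J_mJ^m$, computed with (2.4), we obtain

$$
\begin{aligned}
\langle a,H_A\rangle=\int\Big[&\mathcal D_kN\big(\lambda_M{}^k{}_nb^{nM}+2\partial_Mb^{kM}\big)+Nb^{nM}\big(g_{nk}g^{lm}\partial_M\Gamma^k_{lm}-\partial_M\Gamma^k_{kn}\big)\\
&-\tfrac N{12}b^{kL}\operatorname{tr}J_kj_L-Ne\,(J^m)^K{}_L\,\partial_Ka^L_m\Big].
\end{aligned}\tag{5.6}
$$

**Variation of the potential.** Let a prime denote the variation $g'=2\mathsf k$, $M'=M\mathsf w$ with $\mathsf w\in\mathfrak p_M$. We write $\mathsf k$ also for the trace of $\mathsf k_{mn}$, and $\mathsf w^{KL}=\mathsf w^K{}_NM^{NL}$.

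Consider the variation obtained by multiplying this one by a function $f$. Then $\delta\mathcal U=f\,\mathcal U'+\partial_Kf\,\mathcal Q^K$ and $\delta\mathcal U^M=f(\mathcal U^M)'+\partial_Kf\,c^{MK}$. From (3.5) we compute

$$
\begin{aligned}
\mathcal Q^K={}&M^{KL}\big(e\,\mathsf k^{mn}\partial_Lg_{mn}-2\mathsf k\,\partial_Le+\tfrac e{12}\operatorname{tr}\mathsf wj_L\big)-e\,\mathsf k\,\partial_LM^{KL}+e\,\mathsf w^L{}_N\partial_LM^{NK}+\mathsf w^{KL}\partial_Le,\\
(\mathcal U^K)'={}&-e\,\mathsf k\,\partial_LM^{KL}-2M^{KL}\partial_L(e\mathsf k)+e\,\partial_L\mathsf w^{KL}+2\mathsf w^{KL}\partial_Le,\\
c^{MK}={}&e\,\mathsf w^{MK}-2e\,\mathsf k\,M^{MK}.
\end{aligned}
$$

The tensor $c^{MK}$ is symmetric. The difference of the first two lines is $M^{KL}\mathcal J_L(\mathsf k,\mathsf w)$, where

$$
\mathcal J_L(\mathsf k,\mathsf w)=e\,\mathsf k^{mn}\partial_Lg_{mn}+2e\,\partial_L\mathsf k+\tfrac e{12}\operatorname{tr}\mathsf wj_L-\partial_K(e\,\mathsf w^K{}_L).
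$$

Consequently

$$
\int N\big(\delta\mathcal V-f\,\mathcal V'\big)=\int\partial_Kf\,\Big(N\,M^{KL}\mathcal J_L(\mathsf k,\mathsf w)+c^{MK}\partial_MN\Big). \tag{5.7}
$$

Comparison with (3.8) and (3.11), using $\pi=-3eK$, shows that

$$
\mathcal J_L(K,w)=\mathcal G^{\rm mat}_L. \tag{5.8}
$$

## 6 Canonical constraint algebra

All parameters on the left of (1.2) are field independent. The field dependent parameters on the right are inserted after the bracket has been evaluated.

### 6.1 Brackets with $S$ and $G$

Each constraint in (3.10) depends on $A$, at fixed $F$, only through $\mathcal D$. Since $\mathbb L_{\hat\partial\Xi}=0$, the transformation (5.1) leaves every constraint invariant. This proves the first line of (1.2).

Each smeared constraint $C[\epsilon]$ is the integral of a covariant density of weight one, linear in $\epsilon$. In (5.2) the only departure from covariance is the term $-\Lambda\bullet\mathcal S$. Hence

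$$
\{C[\epsilon],G[\Lambda]\}=-C[\mathbb L_\Lambda\epsilon]-S[\Lambda\bullet C_P].
$$

Inserting $C_P=\mathcal D\Lambda_2$, $u_\xi$ and $Nv$ gives the next three lines of (1.2). The right-hand side of $\{G,G\}$ is antisymmetric by (3.12).

### 6.2 Two Hamilton constraints

Define

$$
\zeta_m=N_1\mathcal D_mN_2-N_2\mathcal D_mN_1,\qquad\eta_M=N_1\partial_MN_2-N_2\partial_MN_1,\qquad\xi^m=g^{mn}\zeta_n,\qquad\Lambda^M=M^{MN}\eta_N .
$$

Terms in which neither lapse is differentiated cancel by antisymmetry. By (4.3), we must therefore vary $\int N_1\mathcal H^{\rm pot}$ by

$$
\delta g=2N_2K,\qquad M^{-1}\delta M=N_2w,\qquad\delta A=N_2v,\qquad\delta F=\mathcal D(N_2v),
$$

subtract the same expression with $1\leftrightarrow2$, and add the last term of (4.3). There are six contributions.

1. **Metric in $\hat R$.** The derivative terms of $e\,\delta\hat R$ are $2\nabla_k\nabla_m(N_2\pi^{km})$. They give
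$$-2\int\zeta_k\nabla_m\pi^{km}=\int\pi^{mn}\mathcal L_\xi g_{mn}.$$

2. **Scalars in $J_m$.** These give $\int\xi^m\operatorname{tr}pJ_m$.

3. **Field strength.** The variation of $F$ gives $\langle\zeta\wedge v,\tilde F\rangle=\langle\iota_\xi F,P\rangle$.

4. **Potential.** Apply (5.7) with $f=N_2$. The term $c^{MK}$ drops out by symmetry, and (5.8) leaves $\langle\Lambda,\mathcal G^{\rm mat}\rangle$.

5. **One-forms.** Apply (5.6) with $b^{mM}=N_2Q^{mM}$, where $Q^{mM}=M^{MN}P^m_N$. After one integration by parts this gives
$$
\int\Big[-\zeta_k\lambda_M{}^k{}_nQ^{nM}+2Q^{kM}\big(N_1\partial_M\mathcal D_kN_2-N_2\partial_M\mathcal D_kN_1\big)+\eta_K\mathcal D_mM^{KN}P^m_N\Big].
$$
Since $\eta$ is of the form (2.5), we have
$$\partial_M\zeta_k+\mathcal D_k\eta_M=2(N_1\partial_M\mathcal D_kN_2-N_2\partial_M\mathcal D_kN_1).$$
We also have $g_{nk}\partial_M\xi^k=\partial_M\zeta_n-\zeta_k\lambda_M{}^k{}_n$. The contribution is therefore $\langle\sigma_\xi,P\rangle+\langle\mathcal D\Lambda,P\rangle$.

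6. **The bracket of $F$ with itself.** On two-forms $*\alpha\wedge*\beta=\alpha\wedge\beta$. With (2.3) this gives
$$
-\gamma^{-1}\langle\hat\partial(N_2\tilde F),N_1\tilde F\rangle=-\frac5\gamma\int d^{MNK}\eta_K\,\tilde F_M\wedge\tilde F_N=-\frac5\gamma(\Lambda,F,F).
$$

Adding the six contributions and comparing with (3.10), we find

$$
\{H[N_1],H[N_2]\}=D[\xi]+G[\Lambda]+\frac{\gamma^2-10}{2\gamma}\,(\Lambda,F,F). \tag{6.1}
$$

For $\gamma^2=10$, which we assume in the rest of this section, this is the last line of (1.2).

### 6.3 Diffeomorphism and Hamilton constraints

Let $\bar\delta=\delta_\xi-\mathcal L_\xi$. This is a derivation that annihilates $g$ and $M$. Since $\mathcal H$ is a spatial density,

$$
\{H[N],D[\xi]\}=-H[\xi^m\mathcal D_mN]+\int N\,\bar\delta\mathcal H .
$$

The constraint terms in (5.4) contribute

$$
\langle Nv,\iota_\xi\mathcal G\rangle+\gamma^{-1}\langle\iota_\xi\mathcal S,N\tilde F\rangle=G[N\iota_\xi v]-\gamma^{-1}S[N\iota_\xi\tilde F].
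$$

These are the terms claimed in (1.2). We show that everything else cancels, in four groups.

**Terms quadratic in the momenta.** The term $\tau$ in $\bar\delta P$ contributes $\langle Nv,\tau\rangle$. The variations $\bar\delta\pi$ and $\bar\delta p$ contribute minus the variation of $\langle\sigma_\xi,P\rangle$ under $\delta g=2NK$, $M^{-1}\delta M=Nw$. This is

$$
-\int N\big(2K_{mn}M^{MN}-g_{mn}w^{MN}\big)s^n_NP^m_M=-\langle Nv,\tau\rangle,
$$

so the two cancel.

**Terms linear in the momenta.** The last term of $\delta_\xi P$ gives $-\gamma(Nv,\sigma_\xi,F)$. For a one-form $\alpha$ we have $\iota_s{*\alpha}=*(\alpha\wedge s^\flat)$, where $s^\flat$ is $s$ with its index lowered. Together with (2.3), this shows that the last term of $\delta_\xi F$ gives

$$
\frac{10}\gamma\int N\,d^{MNK}\,\iota_{s_K}P_N\wedge\tilde F_M=\frac{10}\gamma\,(Nv,\sigma_\xi,F).
$$

The sum vanishes because $\gamma^2=10$.

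**Terms without momenta that contain $F$.** These come from $\bar\delta F=\mathcal D\sigma_\xi$, and from the variation of $J_m$ and $\hat R$ with $\delta A=\iota_\xi F$. The remaining variation $\delta A=\sigma_\xi$ belongs to the last group.

By $[\mathcal D_m,\mathcal D_n]=-\mathbb L_{F_{mn}}$ we have $\bar\delta(\mathcal D_mM)=-\rho(s^n,F_{nm})M$. Hence

$$
\begin{aligned}
\bar\delta\big(\tfrac1{24}\operatorname{tr}J_mJ^m\big)&=F^{mnL}(J_m)^K{}_L\,s_{Kn},\\
\bar\delta\big(\tfrac14M_{MN}F^M_{mn}F^{mnN}\big)&=F^{mnL}\big(\nabla_ms_{Ln}-(J_m)^K{}_L\,s_{Kn}\big).
\end{aligned}\tag{6.2}
$$

For the curvature, put $f_{kmn}=F^M_{km}s_{Mn}$ and $\phi_k=g^{mn}f_{mkn}$. The same commutator gives

$$
\bar\delta(\mathcal D_kg_{mn})=g_{ln}\mathcal D_k\mathcal D_m\xi^l+g_{lm}\mathcal D_k\mathcal D_n\xi^l-\tfrac23\phi_kg_{mn}.
$$

Reordering derivatives with $g_{ln}[\mathcal D_k,\mathcal D_m]\xi^l=-f_{kmn}$, we find $\bar\delta\Gamma^l_{km}=\mathcal D_k\mathcal D_m\xi^l+C^l{}_{km}$, where

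$$
C_{nkm}=\tfrac12(f_{kmn}-f_{knm}-f_{mnk})-\tfrac13(\phi_kg_{mn}+\phi_mg_{kn}-\phi_ng_{km}).
$$

Its two traces are equal:

$$
g^{km}C_{nkm}=C^k{}_{kn}=-\tfrac13\phi_n. \tag{6.3}
$$

In matrix notation, with $\varepsilon^l{}_m=\mathcal D_m\xi^l$, the full variation of the connection is

$$
\delta\Gamma_k=\xi^i\mathcal D_i\Gamma_k+\mathcal D_k\xi^i\,\Gamma_i+\mathcal D_k\varepsilon+[\Gamma_k,\varepsilon]+C_k .
$$

Insert this into (2.8). The commutators acting on $\Gamma$ cancel against the variation of $A$ in $\mathcal D_k\Gamma_j$. The commutators acting on $\xi^i$ and on $\varepsilon$ combine into one covariant derivative, leaving

$$
\bar\delta R_{kj}{}^l{}_m=-F^M_{kj}\nabla_ms^l_M+\nabla_kC^l{}_{jm}-\nabla_jC^l{}_{km}.
$$

By (6.3) the tensor $C$ drops out of the contraction, so $\bar\delta\hat R=F^{mnM}\nabla_ms_{Mn}$. Thus $-\bar\delta\hat R$ cancels the sum of the two lines of (6.2).

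**The remaining terms.** These are (5.6) with $b=ez$, and $\int N\bar\delta\mathcal V$.

The potential is a covariant density containing only internal derivatives. Hence $\bar\delta\mathcal V$ consists of the terms in which $\partial_M$ acts on $\xi^k$ or on $\mathcal D_l\xi^k$. They are given by (5.7), summed over the two choices

$$
(f,\,2\mathsf k_{mn},\,\mathsf w)=(\xi^k,\ \mathcal D_kg_{mn},\ J_k)\qquad\text{and}\qquad(\mathcal D_l\xi^k,\ 2g_{k(m}\delta^l_{n)},\ 0).
$$

Define $\beta_M{}^k{}_n=N\lambda_M{}^k{}_n-2\delta^k_n\partial_MN$. The terms containing $J_k$ in (5.6) and (5.7) are

$$
\int\Big[g_{mn}z^{nL}\partial_K\big(Ne\,g^{mk}(J_k)^K{}_L\big)-Nz^{kL}\partial_K\big(e(J_k)^K{}_L\big)+e\,\partial_KN\,(J_k)^K{}_L\,z^{kL}\Big]=\int e\,\beta_K{}^k{}_n\,\mathcal D_kM^{KL}\,s^n_L ,
$$

the two terms with $\operatorname{tr}J_kj_L$ having cancelled.

For the metric terms of (5.7), the first choice has $\mathsf k^{mn}\partial_Lg_{mn}=\Gamma^m_{kl}\lambda_L{}^l{}_m$ and $\mathsf k=\Gamma^l_{lk}$. The second has $\mathsf k^{mn}\partial_Lg_{mn}=\lambda_L{}^l{}_k$ and $\mathsf k=\delta^l_k$. Together they give

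$$
\int\Big[e\,\beta_K{}^k{}_nM^{KL}\nabla_ks^n_L+2Ne\,z^{nM}\partial_M\Gamma^k_{kn}\Big].
$$

Adding the first line of (5.6), the total is

$$
\int\Big[e\,\beta_M{}^k{}_n\nabla_kz^{nM}+\mathcal D_kN\big(e\lambda_M{}^k{}_nz^{nM}+2\partial_M(ez^{kM})\big)+Ne\,z^{nM}\big(g_{nk}g^{lm}\partial_M\Gamma^k_{lm}+\partial_M\Gamma^k_{kn}\big)\Big]. \tag{6.4}
$$

Now $\beta_{Mmn}=N\partial_Mg_{mn}-2g_{mn}\partial_MN$ is of the form (2.5). Applying the Leibniz rule with $\mathcal D_kg_{mn}=2\Gamma^l_{k(m}g_{n)l}$ and contracting yields

$$
\nabla_k\beta_M{}^k{}_n=\mathcal D_kN\,\lambda_M{}^k{}_n-2\,\partial_M\mathcal D_nN+N\big(g_{nk}g^{lm}\partial_M\Gamma^k_{lm}+\partial_M\Gamma^k_{kn}\big).
$$

After integrating its first term by parts, (6.4) reduces to $2\int\partial_M(e\,z^{kM}\mathcal D_kN)=0$. This proves the sixth line of (1.2).

### 6.4 Two diffeomorphism constraints

Let $\delta^0_i$ act by $\mathcal L_{\xi_i}$ on $g$ and $M$, with $\delta^0_iA=u_i$ and $\delta^0_iF=\mathcal Du_i$. Put $\delta_{12}=\delta^0_2\delta^0_1-\delta^0_1\delta^0_2$. Since $D$ is linear in the momenta, (4.3) gives

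$$
\begin{aligned}
\{D[\xi_1],D[\xi_2]\}={}&\int\big(\pi^{mn}\delta_{12}g_{mn}+\operatorname{tr}pM^{-1}\delta_{12}M\big)+\langle\delta_{12}A,P\rangle\\
&-\gamma(u_1,u_2,F)-\gamma^{-1}\langle\hat\partial\iota_2P,\iota_1P\rangle .
\end{aligned}\tag{6.5}
$$

Write $\xi_{12}=[\xi_1,\xi_2]$ and $\Lambda_{12}=\iota_2\iota_1F+\iota_2\sigma_1-\iota_1\sigma_2$.

**Metric and scalars.** On $M$ we find

$$
\begin{aligned}
\delta_{12}&=\mathcal L_{\xi_{12}}-\xi_1^m\xi_2^n\,\mathbb L_{F_{mn}}-\xi_1^m\,\mathbb L_{u_{2m}}+\xi_2^m\,\mathbb L_{u_{1m}}\\
&=\mathcal L_{\xi_{12}}+\mathbb L_{\Lambda_{12}}+\rho(s_1^m,\sigma_{2m})-\rho(s_2^m,\sigma_{1m}).
\end{aligned}
$$

On $g$ there are additional terms, from the commutators acting on $\xi_i$ and from the variation of $A$ in $\mathcal D\xi_i$. They sum to

$$
2g_{k(m}\big(\sigma^M_{1\,n)}s^k_{2M}-\sigma^M_{2\,n)}s^k_{1M}\big),
$$

which vanishes because $M^{MN}$ is symmetric. The $\rho$-terms vanish on both $g$ and $M$, by (2.4) and the symmetry of $M^{KL}$ and $X^K{}_NM^{NL}$. So $\delta_{12}=\mathcal L_{\xi_{12}}+\mathbb L_{\Lambda_{12}}$ on both fields.

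**One-forms.** From $\partial_M\xi_{12}=\mathcal L_{\xi_1}s_{2M}-\mathcal L_{\xi_2}s_{1M}$ we get

$$
\delta_2^0\sigma_1-\delta^0_1\sigma_2=\sigma_{\xi_{12}}+\mathcal L_{\xi_2}\sigma_1-\mathcal L_{\xi_1}\sigma_2 .
$$

Adding $\iota_1\mathcal Du_2-\iota_2\mathcal Du_1$ and using Cartan's formulas gives

$$
\delta_{12}A=u_{\xi_{12}}+\mathcal D\Lambda_{12}+\iota_2\iota_1\mathcal DF .
$$

By (3.1), the last term contributes $-\langle\iota_2\iota_1P,\mathcal DF\rangle$ to (6.5).

**Topological terms.** Equation (2.3) and the section condition give $(\sigma_1,\sigma_2,F)=0$. For the other parts of $(u_1,u_2,F)$, equation (3.1) gives

$$
(u_1,u_2,F)=\tfrac12(\Lambda_{12},F,F).
$$

In the last term of (6.5) the derivative of $\xi_2$ drops out, because $\iota_sP_M\wedge\iota_\xi P_N$ is antisymmetric in $M,N$ for any two vectors $s,\xi$. That term therefore equals $\gamma^{-1}\langle\iota_2\iota_1P,\hat\partial P\rangle$.

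The sum of all contributions is $D[\xi_{12}]+G[\Lambda_{12}]+\gamma^{-1}S[\iota_2\iota_1P]$. This completes the proof of (1.2). In particular the constraints are preserved in time, and no further constraints arise.

As a check, the parameters of $G$ and $D$ in this bracket, and the parameters in $\{G,D\}$, agree with the Lagrangian commutators of [4]. They differ only by the overall sign that relates commutators of variations to Poisson brackets.

## 7 Consequences of closure

In this section we use the background $g_{mn}=\delta_{mn}$, $M=\mathbb 1$, and identify upper and lower E$_{6(6)}$ indices. For $0\neq q\in\mathfrak s$ put $Z^{MN}=10\,d^{MNK}q_K$. The section condition gives $Zq=0$.

For constant $V$, (2.2) gives $V^K\partial_K\hat\partial\chi=\hat\partial(V\bullet\hat\partial\chi)$. On a plane wave this becomes

$$
(V\cdot q)\,Z\chi=Z(V\bullet Z\chi). \tag{7.1}
$$

Taking $V=q$ gives $Z^3=10|q|^2Z$, while $\operatorname{tr}Z^2=100|q|^2$. So $Z^2/(10|q|^2)$ is the orthogonal projector onto $\operatorname{im}Z$, and $Z$ has rank 10. Contracting (7.1) with $\chi$ gives

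$$
Z\chi\bullet Z\chi=(\chi\cdot Z\chi)\,q. \tag{7.2}
$$

### 7.1 The topological coefficient and the sign of $\sigma$

Assume $\mathfrak s\neq0$. We show that closure fails on the constraint surface if $\gamma^2\ne10$, or if the sign of $\sigma$ is reversed. In each case we solve the constraints on an open set and take the lapses supported there. Let $|q|=1$ and $y=q_MY^M$.

**The coefficient.** Choose a constant $\chi$ with $c=\chi\cdot Z\chi\ne0$. Set $A=P=p=0$ and $B=y\chi\,(dx^1\wedge dx^2+dx^3\wedge dx^4)$. Then $F$ is constant, and $F\bullet F=2c\,q\,d^4x$ by (7.2).

Let $\pi^{mn}$ depend only on $y$. The constraints $S$ and $D$ hold identically, and $G$ is solved by $\pi=-\frac32\gamma c\,y$. The Hamilton constraint requires the traceless part of $\pi^{mn}$ to have squared norm $\frac1{12}\pi^2-|Z\chi|^2$, which is possible for large $y$. On this solution (6.1) becomes

$$
\{H[N_1],H[N_2]\}=\frac{c\,(\gamma^2-10)}{\gamma}\int q^M\eta_M .
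$$

The integral is non-zero for suitable lapses. Among non-zero values of $\kappa$, the constraints are therefore first class if and only if $\kappa^2=5/18$.

**The sign.** Reversing the sign in (3.4) leaves $H$, $G$, $S$ and the bracket unchanged. It replaces $D$ by $D^-[\xi]=D[\xi]-2\langle\sigma_\xi,P\rangle$.

Take $A=B=p=0$ and $P^m_M=y\,q_M\delta^m_1$. Let the non-zero components of $\pi^{mn}$ be

$$
\pi^{mm}=\tfrac14\pi_0\ \ (\text{no sum}),\qquad\pi^{12}=\tfrac12x_2,\qquad\pi^{34}=\tfrac12\sqrt{\tfrac16\pi_0^2-x_2^2-y^2},
$$

with $\pi_0\neq0$ constant. Near the origin this solves $S=G=D^-=H=0$. However, $\{H[N_1],H[N_2]\}=2\langle\sigma_\xi,P\rangle=-2\int\zeta_1$, which is non-zero for suitable lapses. The algebra thus fails to close with the reversed sign.

### 7.2 Degrees of freedom

We count modes of the theory linearised about the flat vacuum, at a real wave vector $(k_m,q_M)\neq0$ with $q\in\mathfrak s$. The form $\Omega$ is non-degenerate on phase space. Hence the number of independent linearised constraints equals the number of independent linearised gauge transformations.

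Let $q\neq0$. Since $Z$ has rank 10, the phase space has the following components.

| Variables | $(g,\pi)$ | $(M,p)$ | $(A,P)$ | $\hat\partial B$ | Total |
|---|---|---|---|---|---|
| Components | 20 | 84 | 216 | 60 | 380 |

The parameters $N$, $\xi$, $\Lambda$ and $\hat\partial\Xi$ have $1+4+27+40=72$ components. Suppose that they generate the zero transformation.

Only $N$ changes $\pi^{mn}$, and the trace of this change is $(3|k|^2+4|q|^2)N$. So $N=0$.

Next, $\delta M$ is proportional to $Y+Y^T$, where $Y^M{}_N=\mathbb P^M{}_N{}^K{}_Lq_K\Lambda^L$. Let $\Lambda_\perp$ be the component of $\Lambda$ in $\ker Z$. For real $\Lambda$, (2.1) and $Z^3=10|q|^2Z$ give

$$
\operatorname{tr}Y^2=\tfrac29(q\cdot\Lambda)^2,\qquad\operatorname{tr}YY^T=\tfrac1{18}(q\cdot\Lambda)^2+\tfrac16|q|^2|\Lambda_\perp|^2 .
$$

Thus $\delta M=0$ forces $\Lambda=Z\chi$ for some $\chi$.

Finally, $\delta A_m=i(k_m\Lambda+\xi_mq-Z\Xi_m)$, and $q$ is orthogonal to $\operatorname{im}Z$. So $\delta A=0$ forces $\xi=0$ and $Z\Xi_m=k_mZ\chi$.

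These are exactly the ten relations (3.12). There are therefore 62 independent first class constraints, and the reduced phase space has dimension $380-2\cdot62=256$.

For $q=0$ the two-forms drop out, and the 32 parameters $N,\xi,\Lambda$ act faithfully. This gives $320-2\cdot32=256$. There are **128 degrees of freedom** at every non-zero wave vector and for every solution of the section condition, as expected from supergravity.

### 7.3 The local initial value problem

Set $N=1$ and $N^m=A_t=\Xi=0$, and fix the residual shifts of $B$ by using (5.5) as written. The time derivatives of $(g,M,A,B)$ involve these fields, their first derivatives and the undifferentiated momenta. The time derivatives of the momenta involve at most second derivatives of the fields and no derivatives of momenta.

After adjoining the first derivatives as new variables, this is a first order system to which the Cauchy–Kovalevskaya theorem applies. Analytic initial data therefore have a unique local analytic evolution.

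By (1.2), the time derivative of each constraint is a linear spatial differential operator applied to the constraints. If the constraints vanish initially, then so do all their time derivatives, by induction. By analyticity they vanish throughout. Every analytic solution of the constraints thus develops into a local solution of the ExFT field equations.

## 8 Conclusions and outlook

We have shown that bosonic E$_{6(6)}$ exceptional field theory is a first class constrained system with the local bracket (4.3) and the algebra (1.2). The two-forms enter phase space only through the covariant field strength. The bracket of that field strength with itself supplies the topological part of the generalised diffeomorphism constraint in $\{H,H\}$, and this fixes $\kappa^2$. For the same reason, the case $\kappa=0$ used as a computational device in [8] cannot reveal the full algebra, since the Dirac bracket contains $1/\kappa$.

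The section condition is assumed throughout. It enters through the identities (2.2) and (2.5), through the covariance of the action, and directly through $(\sigma_1,\sigma_2,F)=0$. No particular solution of it is needed. The count of degrees of freedom was made about the flat vacuum, and the existence statement of section 7.3 is restricted to analytic data.

We have not treated fermions or boundary terms. Keeping the boundary terms in section 6 should lead to the asymptotic charges and their algebra, as in double field theory [6]. It would also be interesting to extend the analysis to the E$_{7(7)}$ and E$_{8(8)}$ theories, where the $p$-form sector is different and contains constrained compensator fields.
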